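\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ot}{\widetilde O}
\title{Minimum Star Partitions of Simple Polygons\\ with $r$ Concave Corners in $O(n)+\widetilde O(r^7)$ Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a simple polygon with $n$ corners, $r$ of which are concave, can be partitioned into a minimum number of star-shaped pieces using $O(n+r^7\log^{O(1)}r)$ arithmetic operations. Steiner points are allowed, and no general position is assumed. The first polynomial-time algorithm for this problem, due to Abrahamsen, Blikstad, Nusser and Zhang [STOC 2024 \& TheoretiCS 2026], performs $O(n^{105})$ operations. Our bound is linear in $n$, like the $O(n+r^3)$ bound of Chazelle and Dobkin for convex partitions. In the worst case, it is within logarithmic factors of Keil's $O(n^7\log n)$ bound for star partitions without Steiner points.
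\end{abstract}

\section{Introduction}

A polygon is \emph{star-shaped} if all of it is visible from one of its points, a \emph{star center}. In the minimum star partition problem, we want to cut a simple polygon $P$ into as few star-shaped pieces as possible. The pieces may have corners that are not corners of $P$, known as \emph{Steiner points}.

Avis and Toussaint~\cite{AT} raised the problem in 1981, and O'Rourke~\cite{OR} asked whether dynamic programming could solve it, as it does for convex pieces. Abrahamsen, Blikstad, Nusser and Zhang~\cite{ABNZ} gave an algorithm that performs $O(n^{105})$ arithmetic operations. They expected that the exponent could be brought down to about $50$, remarked that their techniques might not reach a single digit, and left the optimization of the running time open. We obtain a single-digit exponent, and it applies only to the number of concave corners.

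\begin{theorem}\label{thm:main}
A simple polygon with $n$ corners, $r$ of which are concave, can be partitioned into a minimum number of star-shaped pieces using $O(n+r^7\log^{O(1)}r)$ arithmetic operations. If the input coordinates are $B$-bit rationals, then each Steiner point has $O(rB)$ bits.
\end{theorem}

As in~\cite{ABNZ}, pieces may be weakly simple: the boundary of a piece can touch itself at the star center.

\paragraph{Related work.}
Keil~\cite{K} finds a minimum star partition without Steiner points in $O(n^7\log n)$ time. Chazelle and Dobkin~\cite{CD} find a minimum convex partition with Steiner points in $O(n+r^3)$ time. Star partitioning is NP-hard for polygons with holes~\cite{OR}, and the covering variant is $\exists\mathbb R$-complete~\cite{AAM}.

Several ideas below come from~\cite{ABNZ}: tripods (relatives of the Y-patterns of~\cite{CD}) and their pseudo-triangles, the greedy choice of the least restrictive tripod, the trimming and extension of pieces, and the use of endpoints of edge extensions as boundary points. We prove the versions that we need. The one result we import is that some minimum partition has a concave corner of $P$ on every piece. Our dynamic program for non-crossing segments attached to a boundary is in the spirit of that of Keil, Mitchell, Pradhan and Vatshelle for outerstring graphs~\cite{KMPV}.

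\paragraph{Challenges.}
The algorithm of~\cite{ABNZ} has $O(n^6)$ candidate centers, $O(n^{32})$ candidate Steiner points and $O(n^{70})$ separators. To get a small exponent, we must avoid guessing the boundaries of the pieces, and we must avoid states that mention two centers. A further difficulty is that a center can depend on $\Theta(n)$ corners, so the candidates only become known as subproblems are solved.

\subsection{Technical Overview}

\paragraph{Rooms and junctions.}
We describe a partition by \emph{sight lines}, which join boundary points to centers. If non-crossing sight lines resolve all concave corners of a subpolygon, then pieces around their centers are easily filled in. We call such a subpolygon a \emph{room}. We prove that an optimal solution can be split by diagonals into rooms and center-free pseudo-triangles, called \emph{junctions}, which are covered from the outside. Only $O(r)$ boundary points are involved. Across a diagonal, one side imposes at most one bound on one angle of the other side. A greedy choice then leaves $O(1)$ bounds per diagonal, and hence about $r^2$ lines and $r^4$ candidate centers.

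\paragraph{Rounding sight lines.}
The lines through a corner divide the directions into sectors. After shortening the sight lines as much as possible, no center lies in the sector of the sight line directly above or below it. A trapezoid in the vertical decomposition of a room can therefore be described by two sectors, without naming their centers.

\paragraph{Algorithm.}
Each center has a sight line at a known corner. Splitting there leaves states that consist of one center and one sector. There are about $r^6$ such states, and with range searching they cost about $r$ operations each on average. One table serves all subpolygons, and it is extended as new lines are found.

\subsection{Open Problems \& Discussion}

We do not claim that the exponent $7$ is optimal. The natural target is the bound $O(n+r^3)$ known for convex pieces, and we neither reach it nor rule it out. Already our set of candidate centers has size about $r^4$. It would be interesting to have a fine-grained lower bound separating the two problems.

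\subsection{Organization}

Section~\ref{sec:pre} contains definitions and two tools. Section~\ref{sec:plans} gives the decomposition into rooms and junctions, and Section~\ref{sec:short} gives a normal form for sight lines. The algorithm is in Section~\ref{sec:alg}.

\section{Preliminaries}\label{sec:pre}

Let $k$ be the size of a minimum star partition, so that $k\le r+1$. We can test whether $k=1$ in linear time~\cite{LP}, and we assume $k\ge2$. The notation $\Ot$ hides factors polylogarithmic in $r$. We shear the plane infinitesimally, which amounts to comparing points lexicographically, so that distinct points under consideration have distinct abscissae.

\paragraph{Nodes and walls.}
Orient $\partial P$ counterclockwise. The \emph{canonical ray} of a concave corner prolongs the edge entering it. It makes an angle of at most $\pi$ with both edges at the corner. The \emph{nodes} are the concave corners, the first points where their canonical rays meet $\partial P$, and the corners of locally extreme abscissa. There are $m=O(r)$ nodes. They split $\partial P$ into \emph{arcs}, which are convex $x$-monotone chains. An arc can be intersected with a line, or compared with a point, in $O(\log n)$ operations.

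A \emph{diagonal} is a segment between two nodes whose relative interior lies in the interior of $P$. A \emph{wall} is an arc or a diagonal. Number the nodes $1,\dots,m$ along $\partial P$, and call the arc from $m$ to $1$ the \emph{root}. For a diagonal $d$, let $P_d$ be the part of $P$ cut off by $d$ that does not contain the root. If $d$ is the root, let $P_d=P$.

\paragraph{Tilings.}
Given a finite set of points called \emph{centers}, a \emph{tiling} of a region is a partition into convex polygons, the \emph{cells}, each assigned to a center that it contains. A star partition gives a tiling by triangulating each piece from its center. Conversely, merging the cells of each center gives a star partition. A segment is \emph{free} in a tiling if it meets the interior of no cell. We may always split a cell along a line through its center.

\begin{lemma}[Trimming]\label{lem:trim}
Let $Z$ be a convex polygon in a tiled region $F$, and let $s$ be a side of $Z$. Suppose that the other sides are free and that $Z\setminus s$ contains no center. Then the parts of the cells outside $Z$ tile $F\setminus Z$.
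\end{lemma}

\begin{proof}
A cell that meets the interior of $Z$ can leave $Z$ only through $s$. What remains of it is its intersection with a closed half-plane, and this contains its center.
\end{proof}

Let $e$ be a segment on the boundary of a tiled region, and let $v$ be an endpoint of $e$. The \emph{end cell} at $v$ is the cell containing the part of $e$ next to $v$. Let $\beta(e,v)$ be the angle at $v$ between $e$ and the segment to the center of that cell.

\begin{lemma}[Extension]\label{lem:ext}
Let $e$ be a segment on the boundary of a tiled region $F$. Let $Z$ be a convex polygon outside $F$ that has $e$ as a side, and let $\alpha_v$ denote its angle at $v$. Suppose that a center lies on $e$, or that $\alpha_v+\beta(e,v)\le\pi$ at both endpoints $v$ of $e$. Then the tiling extends to $F\cup Z$ without reassigning any point of $F$. The corner of $Z$ at each endpoint $v$ is assigned to a center on $e$ or to the center of the end cell at $v$.
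\end{lemma}

\begin{proof}
If a center lies on $e$, make $Z$ a cell. Otherwise, no end cell has its center on the line through $e$, since this would give $\beta=\pi$ at one endpoint. Split the end cell at each endpoint $v$ along the line through $v$ and its center, so that its angle at $v$ becomes $\beta(e,v)$.

At each point where two cells with sides on $e$ meet, prolong a side of one of them into $Z$, until it hits $\partial Z$ or an earlier prolongation. This cuts $Z$ into convex parts, one for each cell with a side on $e$. The union of a cell and its part has no concave corner.
\end{proof}

\section{Structural Results on Rooms and Junctions}\label{sec:plans}

We first define the objects that our algorithm searches for, and then show that they are equivalent to star partitions.

\subsection{Plans}

To handle degeneracies, we use a sufficiently small parameter $\delta>0$, which the algorithm treats symbolically~\cite{EM}. An angle written as $\delta$ or $\delta^3$ means the angle with that tangent, so all coordinates are rational functions of $\delta$. The \emph{base directions} at a node $u$ are both directions of the coordinate axes, of the edges of $P$ at $u$, and of the lines through $u$ and another node.

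\begin{definition}
A \emph{room} is a subpolygon $R$ bounded by walls. A \emph{layout} of $R$ is a non-empty set of \emph{sight lines}, each running through the interior of $R$ from a node to a point of $R$ called its \emph{center}. Sight lines meet only at common endpoints, and the following holds.
\begin{itemize}
\item[(L1)] Every sight line has $\ell_1$-length at least $\delta^4$, and its direction differs by at least $\delta^3$ from every base direction at its node.
\item[(L2)] The angle between any two edges (walls or sight lines) that are consecutive around a node in $R$ is contained in an interval $[\gamma-\delta,\gamma+\pi+\delta]$, where $\gamma$ is a base direction.
\end{itemize}
The \emph{opening} of a wall $e$ at an endpoint $v$ is the angle between $e$ and the next edge around $v$ in $R$.
\end{definition}

A \emph{pseudo-triangle} is a subpolygon bounded by diagonals that has exactly three angles below $\pi$, at its \emph{tips}. Its three \emph{sides} are the shortest paths in $P$ between the tips. A \emph{junction} is a pseudo-triangle together with a point $C$ that sees all of it. The segments from $C$ to the tips are the \emph{legs}, and they cut the junction into \emph{funnels}. There are two kinds of junctions.
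\begin{itemize}
\item In a \emph{tripod}, all edges are called \emph{lit}.
\item In a \emph{T-junction}, one side is a single diagonal, the \emph{base}, which has $C$ in its relative interior. The leg of the opposite tip lies on the canonical ray of that tip. All edges except the base are lit.
\end{itemize}

Consider a partition of $P$ into junctions and rooms with layouts, in which some lit edges are marked as \emph{paid}. Suppose that across each lit edge $e$ lies a room, or a T-junction with base $e$. For an endpoint $v$ of $e$, we define an angle $\psi(e,v)$ as follows.
\begin{itemize}
\item If $e$ is paid, then $\psi(e,v)=0$.
\item Otherwise, if a room lies across $e$, then $\psi(e,v)$ is the limit of the opening at $v$ as $\delta\to0$.
\item Otherwise, $\psi(e,v)$ is the angle of the T-junction at $v$ plus $\psi(e',v)$, where $e'$ is its lit edge at $v$.
\end{itemize}
For each junction, each tip $v$ and each lit edge $e$ at $v$, we require that
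\begin{equation}\label{eq:tip}
(\text{angle between $e$ and the leg at $v$})+\psi(e,v)\le\pi,
\end{equation}
where a leg of length zero makes the angle $0$. This condition is \emph{automatic} if it holds with $\psi(e,v)$ replaced by the whole angle of $P$ behind $e$ at $v$. At the tip opposite to the base of a T-junction, both conditions are automatic.

\begin{definition}
Such a partition is a \emph{plan} if all conditions~\eqref{eq:tip} hold and each lit edge has at most one condition that is not automatic. Its \emph{cost} is the number of centers plus the number of paid edges.
\end{definition}

\begin{lemma}\label{lem:sound}
A plan of cost $c$ yields a star partition of $P$ into at most $c$ pieces.
\end{lemma}

\begin{proof}
We first tile the rooms. Wherever the angle between consecutive sight lines at a center exceeds $\pi$, prolong one of them until it hits an existing segment or wall. Every resulting face has a center on its boundary. It is convex apart from angles of at most $\pi+2\delta$ at nodes, so it differs from its convex hull by area $O(\delta)$. As $\delta\to0$, the hulls therefore converge to a tiling, in which the limits of the sight lines are free. We also place a center at an endpoint of each paid edge.

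We handle each junction after the regions across its lit edges. Such an order exists because the regions are adjacent in a tree and a base is not lit in its own junction. In each funnel, draw the canonical rays of the inner nodes of its side. Each ray makes an angle of at most $\pi$ with both adjacent lit edges, so the rays diverge and end on the legs. They cut the funnel into convex polygons $Z_e$, one per lit edge $e$. We attach each $Z_e$ of positive area by Lemma~\ref{lem:ext}.

The angle condition of that lemma holds at inner nodes and at tips with an automatic condition. At least one endpoint $w$ of $e=vw$ is of this kind, so the angle of $P$ behind $e$ at $w$ is less than $\pi$. By~\eqref{eq:tip}, it remains to show that a center lies on $e$ or that $\beta(e,v)\le\psi(e,v)$. This is clear if $e$ is paid.

If a room lies across $e$, consider the limit of the edge next to $e$ at $v$. If it has length zero, then $v$ is a center. If it runs along $e$, then it cannot pass $w$, so its center lies on $e$. Otherwise it is a free segment at angle $\psi(e,v)$, and it confines the end cell. If a T-junction lies across $e$, the claim follows by induction from the claim for its lit edge at $v$ and the last sentence of Lemma~\ref{lem:ext}.
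\end{proof}

\subsection{Construction of a Plan}

\begin{theorem}\label{thm:plan}
There is a plan of cost at most $k$ in which no edge is paid and every opening is within $\delta$ of its limit.
\end{theorem}

By~\cite[Appendix~B]{ABNZ}, since $k\ge2$, there is a minimum star partition in which every piece has a concave corner of $P$ on its boundary. Fix a center in each piece. We call the nodes and the centers \emph{vertices}, and a node that is not a center \emph{plain}.

We maintain a connected plane graph $G$ on the vertices, consisting of $\partial P$ and straight edges. Some faces are junctions. The others are \emph{active}, and each of them can be tiled. Initially, $G$ joins every center to a concave corner of its piece, with segments subdivided at the vertices they contain. We alternate between two steps.
\begin{enumerate}
\item Add edges in active faces for as long as these faces remain tileable.
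\item If an active face $F$ has a concave plain vertex, cut a junction out of $F$.
\end{enumerate}
The next three lemmas carry out the second step. We regard $F$ as a weakly simple polygon, distinguishing different occurrences of a vertex. After the first step, every tiling of $F$ has the following properties.
\begin{itemize}
\item[(F1)] No free segment joins two vertices through the interior of $F$.
\item[(F2)] If a cell contains a vertex $v$, the segment from $v$ to its center runs along $\partial F$.
\item[(F3)] A free segment that enters $F$ at a plain vertex $v$ makes an angle of at most $\pi$ with both edges of $F$ at $v$. If one angle equals $\pi$, the prolongation of the segment beyond $v$ runs along $\partial F$ to a center. We call the first such center the \emph{center behind $v$}.
\end{itemize}
Here (F1) holds because the segment could otherwise be added to $G$. We get (F2) by splitting the cell along the segment, and (F3) by applying (F2) to the cells on the two sides of the segment.

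\paragraph{Chords and forks.}
A \emph{chord} is a segment from a vertex, its \emph{source}, to a point $y\in\partial F$. A \emph{fork} consists of three segments from source vertices to an interior point $y$, such that the three angles at $y$ are less than $\pi$. In both cases, the segments must be simultaneously free in some tiling of $F$.

We \emph{slide} a chord by moving $y$ along $\partial F$. We slide a fork by moving $y$ along the line of one segment, while the other two rotate about their sources. The segments can be kept free until one of the following happens.
\begin{itemize}
\item[(a)] A rotating segment meets another vertex.
\item[(b)] A growing angle of $F$ at a plain source reaches $\pi$.
\item[(c)] The point $y$ reaches a vertex, or an angle of the fork at $y$ reaches $\pi$.
\end{itemize}
Indeed, a part of $F$ that shrinks loses a convex polygon, and Lemma~\ref{lem:trim} applies. A part that grows gains a convex polygon, which is bounded at the old position of $y$ by $\partial F$ or by the prolongation of the other segment of that part. The condition of Lemma~\ref{lem:ext} thus holds at $y$, and it holds at a plain source until (b) occurs. The part between two rotating segments is changed in two such steps, one per segment.

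In case (a), we make the vertex nearest to $y$ the new source. It is concave, and by (F1) it is joined to the old source along $\partial F$. Whenever (a) or (b) leaves us with a plain source, (F3) allows us to use the center behind it instead. By (F1), case (a) never occurs at a concave plain source.

\begin{lemma}\label{lem:start}
In $F$ there is a fork with a concave plain source, or a chord from a concave plain source to an interior point of an edge.
\end{lemma}

\begin{proof}
Let $x$ be a concave plain vertex. Fix a tiling, and split cells so that each contains exactly one center. We maintain a point $y$ that lies in cells of two centers $A,A'$, together with a \emph{wide} angle of $F$ at $y$, which exceeds $\pi$ and is bounded by $yA$ and $yA'$. By (F2), we can start with $y=x$. Let $S$ be the part of $F$ on the other side of $AyA'$. It is initially empty, and its boundary walk from $A$ to $A'$ will always pass $x$.

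Consider the cells at $y$ that meet the wide angle. Their centers lie in the closed wide angle. Suppose that one of them, $A''$, differs from $A$ and $A'$; then $y\ne x$. By (F1), the direction of $A''$ is not opposite to that of $A$ or $A'$. So either the three centers give a fork, or $A''$ can replace one of $A,A'$ while the angle remains wide. If there is no such $A''$, then a cell of $A$ and a cell of $A'$ share a side that leaves $y$ in the wide angle, within $\pi$ of both $yA$ and $yA'$. We move $y$ to the other end of that side.

Each step increases the area of $S$, and there are finitely many states. So we reach a fork with sources $A,A',A''$, or a point $y\in\partial F$, which is not a center. In the first case, slide $y$ towards $A$. In the second case, slide the chord $A'y$ so that it sweeps over $S$; here we name $A$ and $A'$ so that the chord does not stay on $\partial F$. In both cases, stop as soon as a concave plain vertex can serve as a source. This happens before $y$ reaches a vertex. Otherwise, by (F1), the rotating segment would end up on $\partial F$ after sweeping all of $S$, without ever having met $x$.
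\end{proof}

\begin{lemma}\label{lem:legs}
In $F$ there is a fork with three plain sources, or a chord along the canonical ray of a plain vertex that ends in the interior of a diagonal with plain endpoints.
\end{lemma}

\begin{proof}
Suppose that Lemma~\ref{lem:start} gives a chord from $x$ to an edge $e$. Slide it to the canonical ray of $x$. The angles at $x$ stay at most $\pi$, and by (F1) the chord meets no vertex, so it still ends in the interior of $e$. The canonical ray first meets $\partial P$ at a node, so $e$ is not on $\partial P$. If the endpoints of $e$ are plain, we are done. Otherwise, choose $y'$ on the chord close to $e$. Trim the triangle spanned by $e$ and $y'$, one half at a time, and make it a cell. This gives a fork at $y'$.

So we may assume that there is a fork with a concave plain source $x$. We slide along the line of the segment from $x$, and we suppose for a contradiction that the other two sources are never both plain. The point $y$ cannot reach $x$, for then (F1) would put both rotating segments on $\partial F$ and make $x$ convex. If one of the two sources is plain, slide towards $x$ until something other than a change from center to center occurs. We can then take both sources to be centers.

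Among such forks, choose one with the fewest concave plain vertices on the boundary walk between the two centers through $x$. Slide towards $x$ until a plain vertex $v$ of this walk becomes a source. Keep $v$ as a source and slide away from $x$. The other source can only change from center to center, along a straight part of $\partial F$, which adds no concave plain vertex to the walk. By (F1), case (c) cannot occur, nor can (a) occur at $v$. Hence the angle at $v$ on the side of $x$ reaches $\pi$. Replacing $v$ by the center behind it removes $v$ from the walk, contradicting our choice.
\end{proof}

In the first case of Lemma~\ref{lem:legs}, let $D_1,D_2,D_3$ be the sources. In the second, let them be the source and the two endpoints of the diagonal. Let $\Delta$ be bounded by the shortest paths in $F$ between these vertices, subdivided at all vertices on them. The path from $D_i$ to $D_j$ is a chain in the triangle $D_iyD_j$ that bulges towards $y$.

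\begin{lemma}\label{lem:cut}
All vertices of $\Delta$ are plain, and the components of $F\setminus\Delta$ can be tiled. For a suitable point $C$, the polygon $\Delta$ is a junction whose lit edges lie in the interior of $F$. Each lit edge has at most one non-automatic condition. At each tip, the angle from the leg across a lit edge to the edge of $F$ is at most $\pi$.
\end{lemma}

\begin{proof}
Start with $C=y$. Suppose that a center $A$ lies on the path from $D_1$ to $D_2$. A line supporting the path at $A$ cuts a triangle with apex $y$ off the funnel. Trim this triangle and assign it to $A$, so that $Ay$ can be made free. Now move a point $z$ from $y$ towards $D_3$ until $Az$ meets another vertex, trim the triangle $Ayz$, and assign it to $A$. The point $y$ is strictly on the inner side of the lines through the two path edges at $A$, while $D_1$ and $D_2$ are not. As $y$ is a convex combination of the three tips, $D_3$ is strictly on the inner side too. So $Az$ enters the interior of $F$, contradicting (F1).

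The closed funnels thus contain no center. No edge of a lit side is an edge of $F$, since a cell along it would be confined to the funnel. A segment that avoids the legs cannot cross a side twice. Hence a cell that reaches behind a lit edge has its center there, and the restricted cells tile each component of $F\setminus\Delta$.

The bound on the angles at the sources is (F3). At an endpoint of the base, (F2) puts the center of the end cell along one of the two edges of $F$. It is not along the base, since the cell would then contain the whole base and the chord would enter its interior. So the cell fills the angle of $F$, which is therefore at most $\pi$.

Finally, two non-automatic conditions can occur only on a side $D_1D_2$ of a tripod that is a single diagonal. In that case, slide $y$ away from $D_3$ until one of them becomes automatic. Until then, the angles of $P$ on the other sides of the legs at $D_1$ and $D_2$ are less than $\pi$, so (b) does not occur. The swept triangle contains no other vertex, and $y$ cannot reach $D_1D_2$ by (F1). Afterwards every side has an automatic end.
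\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plan}]
Every step adds edges, so the process ends. Then all angles of active faces at plain vertices are at most $\pi$. Delete the interior edges between two centers. While a plain vertex $u$ sees another vertex strictly between two consecutive interior edges from $u$ to centers, add the edge to that vertex.

The diagonals of $G$ with plain endpoints cut $P$ into the junctions and into rooms. Each center belongs to just one room. Each room contains a center: this held for the active faces, and each diagonal just added has a center on both sides. The remaining interior edges will be the sight lines.

We claim that the angle between two consecutive edges at a plain vertex $u$ of a room lies in an interval $[\gamma,\gamma+\pi]$ for a base direction $\gamma$. This is clear if one edge is a wall, or if the angle does not contain a canonical ray of $u$ in its interior. Otherwise, $u$ sees no vertex inside the angle, so it sees a single edge. This edge is not on $\partial P$, because the canonical ray ends at a node. It is therefore straight and has a node $w$ as an endpoint, and the line $uw$ provides $\gamma$.

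Move each center a distance $\Theta(\delta^2)$ into its room, in a generic direction. If the center was a node, move it nearly along the bisector of the room, and add a sight line from that node. Discard centers without sight lines. A room without any sight line is convex, and we give it one center with one generic sight line. Now (L1) and (L2) hold, and the openings have changed by $O(\delta^2)$.

A lit edge can occur in a later junction only as the base. Since edges at plain vertices were never deleted, $\psi(e,v)$ is at most the angle between $e$ and the edge of $F$ at $v$ at the time when $e$ was created. So~\eqref{eq:tip} follows from Lemma~\ref{lem:cut}.
\end{proof}

\section{Properties of Shortest Layouts}\label{sec:short}

We now consider one room in which each wall may carry a \emph{demand}, that is, an upper bound on its opening at one endpoint.

A \emph{gate} is a ray from a node. The \emph{base gates} have the directions $\gamma\pm\delta$ and $\gamma\pm\delta^3$, where $\gamma$ is a base direction. The ray at which a demand is tight is a \emph{demand gate}. A set of gates at a node divides the directions into \emph{sectors}, namely the gates themselves and the open cones between them.

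The \emph{own gates} of a sight line at a node $u$ are the base gates at $u$ and the demand gates at $u$ of the walls next to the sight line. They determine its \emph{own sector}, which contains no other node by (L1). Changing the direction of a sight line within its own sector preserves (L1), (L2) and the demands. Its \emph{own lines} are those through its own gates and those bounding the $\ell_1$-ball of radius $\delta^4$ around $u$.

\begin{lemma}\label{lem:normal}
Suppose that a room has a layout with at most $c$ centers that meets the demands. Then it has such a layout with the following properties.
\begin{itemize}
\item[(N1)] Each node has at most ten sight lines.
\item[(N2)] Each center lies where an own line of one of its sight lines meets another such line or a wall.
\item[(N3)] If a vertical ray from a center $A$ first hits a sight line $s$, then $A$ is not in the own sector of $s$.
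\end{itemize}
Moreover, the smallest opening at a given end of a wall, among all layouts with at most $c$ centers that meet the demands, is attained by a wall, by an own gate, or by a center as in \textup{(N2)}.
\end{lemma}

\begin{proof}
The axes split the angle of the room at a node into at most five parts. If three sight lines lie in one part, the middle one can be deleted. We can therefore restrict attention to layouts satisfying (N1).

By (L1), no center is at $\ell_1$-distance less than $\delta^4$ from a node, since it could have no sight line. In a limit of layouts, sight lines do not cross or pass through nodes. They may pass through centers, but cutting each at its first center and deleting duplicates gives a layout again. So some layout minimizes the total horizontal length of the sight lines, where those pointing right have weight $1$ and those pointing left have weight $\sqrt2$.

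This objective has a non-zero derivative in the abscissa of every center. A center that lies on at most one own line or wall can be moved slightly both to the left and to the right while keeping a layout. Two walls of the room meet only at nodes. This proves (N2).

Suppose that the vertical ray from $A$ hits $s$ at $z$, that $s$ starts at $u$, and that $A$ is in the own sector of $s$. In the triangle $uzA$, choose the center $A'$ with the smallest angle from $uz$, breaking ties by distance from $u$. Nothing crosses $uz$ or $zA$, and the triangle contains no node other than $u$. Hence nothing crosses $uA'$. Replacing $s$ by $uA'$ decreases the objective, which proves (N3).

For the last assertion, minimize the opening instead. If the next edge is a sight line that is not on an own gate, and its center is not as in (N2), then a small movement of the center decreases the opening.
\end{proof}

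\section{Algorithm}\label{sec:alg}

We now prove Theorem~\ref{thm:main}. We process the diagonals $d=(a,b)$, $a<b$, in order of increasing $b-a$, and finally the root, for which $(a,b)=(1,m)$. After a diagonal has been processed, it receives $O(1)$ \emph{options}. An option consists of an integer \emph{price} and at most one demand, and it applies to a room on the root side of the diagonal. Every arc other than the root has one option, with price $0$ and no demand. Costs above $r+1$ are discarded throughout.

A \emph{query} at $d$ may specify a demand on $d$, called a \emph{probe}. It asks for a room in $P_d$ having $d$ as a wall, an option for each of its other walls, and a layout that meets all demands. The objective is to minimize the number of centers plus the prices. We first show how to answer queries, and then how to compute the options.

\subsection{Dynamic Program for Rooms}

\begin{theorem}\label{thm:dp}
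If $O(\log r)$ queries are made while each $d$ is processed, then all queries can be answered with $O(n)+\Ot(r^7)$ operations in total.
\end{theorem}

\paragraph{Hubs and sectors.}
We maintain the lines through the base gates, the sides of the $\ell_1$-balls, and the demand gates introduced so far, including those of probes. There are $\Ot(r^2)$ lines, and each belongs to a node. A \emph{hub} is a point where a line meets another line or a wall, together with an \emph{anchor} $(c,j)$. Here $c$ is the node of the first line and $j\in\{1,\dots,10\}$. The anchor stands for the $j$th sight line at $c$, which is to end at the hub. Let $H=\Ot(r^4)$ bound the number of hubs.

The \emph{current sectors} at a node are determined by its base gates, its demand gates and some auxiliary gates, which define no hubs. Whenever an open sector contains more than $H/r$ hubs, we split it by an auxiliary gate through the median hub. Such a split decreases $\sum_\sigma\max(0,|\sigma|-H/2r)$ by at least $H/2r$, where $|\sigma|$ counts the hubs in the open sector $\sigma$. So each node gets $O(r)$ auxiliary gates. A single ray contains $\Ot(r^3)$ hubs. Thus each node ever has only $\Ot(r)$ sectors, and each of them contains $\Ot(r^3)$ hubs while it is in use.

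When a demand gate is introduced, we regard its ray as a new sector even if it coincides with an older gate. We only use sectors that point into $P$ and whose directions satisfy (L1).

\paragraph{Labels.}
Walk counterclockwise around a room, making an excursion out and back along each sight line. The edges of this walk are described by \emph{labels} of three kinds:
\begin{itemize}
\item a wall with an option;
\item the wall $d$ of a query, traversed from $b$ to $a$, with its probe;
\item an \emph{out-side} or \emph{in-side}, given by a node, an index in $\{1,\dots,10\}$ and a sector.
\end{itemize}
There are $\Ot(r^2)$ labels in total. We write $v\prec w$ if $v$ ends before $w$ starts. Sides at one node are ordered by index, with the out-side first, and the query label precedes everything at $a$. A label is a \emph{floor} if it is traversed to the right, and a \emph{ceiling} otherwise.

\paragraph{Events.}
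A \emph{turn} at a point $E$ is a pair $(v,w)$ of an arriving and a leaving label, of one of three kinds.
\begin{itemize}
\item In a \emph{cap}, $v=w$ is a ceiling above $E$ or a floor below $E$. For a side, every ray of its sector must pass strictly above or below $E$. A wall may pass through $E$, but must not end there.
\item In a \emph{sight turn}, $v$ and $w$ are the out-side and in-side with the same node and index. Both sectors contain $E$, and $E$ is at $\ell_1$-distance at least $\delta^4$ from the node.
\item In a \emph{corner turn}, $E$ is a node, $v$ ends at $E$ and $w$ starts at $E$. Either $v\prec w$, or $w$ is the query label. Condition (L2) and any demands of $v$ and $w$ at $E$ hold for all directions in their sectors.
\end{itemize}
An \emph{event} at $E$ is a sequence of turns $(v_1,w_1),\dots,(v_t,w_t)$ at $E$ with $w_i\prec v_{i+1}$. A \emph{hub event} consists of caps and sight turns, one of which is at the anchor, and it has price $1$. A \emph{corner event} consists of one corner turn $(v,w)$ and at most two caps. Its price is that of $w$ if $w$ is a wall with an option, and $0$ otherwise. The cost of an event is
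\begin{equation}\label{eq:event}
\text{price}+\sum_{i<t}T\bigl(w_i,v_{i+1},x(E)\bigr).
\end{equation}
Here $T(v,w,x)$, for $v\prec w$, is the cost of the cheapest event found that has first label $v$ and last label $w$ and lies on the correct side of the abscissa $x$. The correct side is strictly to the left if $v$ is a ceiling and $w$ a floor, and strictly to the right if $v$ is a floor and $w$ a ceiling. In the other cases $T=\infty$. So $T(v,w,\cdot)$ is a monotone function with $O(r)$ steps, and it describes what lies beyond a trapezoid bounded by $v$ and $w$.

A query is answered by a corner event at $b$ that begins with a turn $(v_1,d)$, adding the closing term $T(w_t,v_1,x(b))$. The whole recursive expansion of such an event is called a \emph{derivation}. We require it to contain a hub event, which we track with one extra bit in every table.

\paragraph{Evaluation.}
All values are computed on demand, using the current labels and hubs, and are then stored. When $d=(a,b)$ is finished, we discard the values that span the entire range from $a$ to $b$, because they were computed without the options of $d$. All other values are kept. Each value is thus computed $O(1)$ times.

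We enumerate the corner events directly, and we split each hub event at its anchor. Let $L(E,v)$ be the least sum of the terms in~\eqref{eq:event} from an arriving label $v$ up to the anchor of $E$. It is $0$ if $v$ is an out-side at the anchor whose sector contains $E$. For earlier labels,
\begin{equation}\label{eq:L}
L(E,v)=\min_{w,v'}\ T\bigl(w,v',x(E)\bigr)+L(E,v'),
\end{equation}
where $(v,w)$ is a turn at $E$. Symmetrically, $R(E,w)$ covers the terms from the anchor to a leaving label $w$. A hub $E$ then contributes $1+L(E,v)+R(E,w)$ to $T(v,w,\cdot)$. It suffices to find the events with at most two caps, and we explain under the running time how this is done. The recursion is well founded because the ranges of labels shrink.

\paragraph{Correctness.}
We first show that every derivation gives a solution to the query of at most the same cost. The derivation is a tree of events. Walking around it, we traverse the walls of a room in order, with excursions from nodes to hubs and back. Draw each excursion as a straight sight line, which lies in the sectors of both its sides.

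Each edge of the tree gives a region between a ceiling, a floor and the vertical lines through two events. At both events, the ceiling passes through or above the event point, and the floor passes through or below it. Ceilings are graphs of concave functions and floors are graphs of convex functions, so the region has non-negative height throughout. Now add the oriented boundaries of all these regions. The vertical parts cancel at each event, and the two sides of each sight line cancel. What remains is the boundary of the room, so by winding numbers the regions partition the room.

By (L1), a region of area zero can only lie between two coinciding sight lines of a corner turn. After identifying these, every sight line is flanked on both sides by regions of positive area. Hence the sight lines lie in the room and do not cross. The corner turns ensure (L2) and the demands. Cutting each sight line at its first center gives a layout.

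Conversely, take an optimal solution, with a layout as in Lemma~\ref{lem:normal}. Draw vertical segments from all centers and nodes to the nearest walls or sight lines. Make one event for each center, and one for each angle between consecutive edges at a node. Every event has at most two vertical segments. They are caps, by (N3) and because own sectors contain no other nodes. Each resulting trapezoid joins two events. A vertical segment across it, continued along its ceiling and floor to the boundary, separates the room. So the events form a tree, and the labels around each event appear in boundary order. Rooting the tree at $b$ gives a derivation.

It remains to check that stored values are good enough, although they may have been computed with fewer gates. Call a side label \emph{valid} for a sight line if its sector contains the sight line and is contained in the own sector. If the own sector is a demand gate, we also require that the label is not older than this gate. We claim that every stored value whose labels are valid is at most the cost of the corresponding part of the derivation.

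We use induction on the time at which the value was computed. At that time, all walls in its range had their options, so their demand gates existed. A sight line in the range that is next to a wall outside the range belongs to an end label, which was current and is valid. Therefore the current sectors gave valid labels for all sight lines in the range. For the same reason, the lines in (N2) existed for every center in that part, so these centers were hubs. Valid labels satisfy all the conditions on turns. Hence the required event, or step of~\eqref{eq:L}, was considered, and the claim follows.

\paragraph{Running time.}
We use two standard data structures, each with near-linear construction time and polylogarithmic query time.
\begin{itemize}
\item[(D1)] Given weighted segments, find the least weight of a segment above (or below) a query point. Use a binary tree on the weights, with an envelope~\cite{H} in each tree node.
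\item[(D2)] Given weighted points, find the leftmost (or rightmost) one in a query interval of abscissae that has weight below a query bound and lies on a given side of a query line. Use a range tree on abscissa and weight~\cite{BCKO}, with a convex hull in each tree node.
\end{itemize}
There are $\Ot(r^3)$ corner turns and $\Ot(r^4)$ pairs of caps, so the corner events cost $\Ot(r^7)$. For~\eqref{eq:L}, we distinguish three cases; the table $R$ is symmetric.
\begin{description}
\item[Case 1: $v$ starts a sight turn.] The hub lies in the sector of $v$, so there are $\Ot(r^5)$ pairs $(E,v)$. We try all $\Ot(r^2)$ labels $v'$.
\item[Case 2: $v$ is a cap, and $v'$ starts a sight turn or is an arc.] There are $\Ot(r^6)$ pairs $(E,v)$. As $E$ lies in one current sector at each node, there are $O(r)$ choices of $v'$.
\item[Case 3: $v$ and $v'$ are caps, and $v'$ is not an arc.] The next label $s$ starts a sight turn. For each pair $(v,s)$, consider the functions $T(v,v',\cdot)+T(v',s,\cdot)$. Each gives $O(r)$ weighted segments along the wall $v'$, or along the ray of its sector that faces the hub. Store these $\Ot(r^3)$ segments in (D1). One query then minimizes over $v'$ for a triple $(E,v,s)$. There are $\Ot(r^4)$ structures and $\Ot(r^7)$ triples.
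\end{description}

Finally, we collect the contributions of the hubs to each of the $\Ot(r^4)$ functions $T(v,w,\cdot)$. If $v$ or $w$ belongs to a sight turn, we scan the $\Ot(r^3)$ hubs in its sector. If $w$ is an arc, which is the case for $\Ot(r^3)$ pairs, we scan all hubs.

In the remaining case both labels are caps, so the label $s$ before $w$ ends a sight turn. For each pair $(v,s)$, store in (D2) the hubs in the sector of $s$ at which $v$ is a cap, with weights $1+L(E,v)+R(E,s)$. Given $(v,s,w)$ with $v$ a ceiling, go through the steps of $T(s,w,\cdot)$ from left to right. Repeatedly ask for the next hub in the present step that lies above $w$ and improves the best total so far. Each query lowers the total or finishes a step, so $O(r)$ queries suffice. If $v$ is a floor, we go from right to left. There are $\Ot(r^6)$ triples.

All of this takes $\Ot(r^7)$ operations. The comparisons of hubs, nodes and lines with arcs are computed once, using $\Ot(r^5)\log n=O(n)+\Ot(r^6)$ operations. This proves Theorem~\ref{thm:dp}.

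\subsection{Greedy Choice \& Full Algorithm}

Consider the part of a plan inside $P_d$, where $d$ is one of its diagonals or the root. We call this subplan \emph{closed} if $d$ is a wall of a room or the base of a T-junction in $P_d$. It then determines the angles $\psi(d,v)$. Otherwise $d$ is a lit edge of a junction in $P_d$, and the subplan is \emph{open}.

The non-automatic conditions that an open subplan imposes on the root side amount to one bound $\psi(d,v)\le\theta$ at one endpoint $v$, where $0\le\theta\le\infty$. For a tripod, this holds by the definition of a plan. In a T-junction, conditions can also be passed on from the base, but all non-automatic ones concern an endpoint that $d$ shares with the base. For the same reason, only one endpoint of any lit edge matters. We compute the following values.
\begin{itemize}
\item The least cost $f(d)$ of a closed subplan found, and for each endpoint $v$ the least angle $\psi^*(d,v)$ among those of cost $f(d)$.
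\item The least cost $h(d)$ of an open subplan found, and for each endpoint $v$ the largest bound $\theta^*(d,v)$ among those of cost $h(d)$ that impose no bound at the other endpoint.
\end{itemize}
The options of $d$ are: price $f(d)$ with no demand; price $h(d)+1$ with no demand, in which case $d$ is paid; and, for each $v$, price $h(d)$ with the demand $\theta^*(d,v)+\delta$ at $v$.

\paragraph{Rooms.}
One query without a probe gives the least cost of a subplan that has a room at $d$. For each endpoint $v$, we find the smallest opening at this cost by binary search with probes. By Lemma~\ref{lem:normal}, it suffices to search among the base directions, the base gates, the demand gates of options, and the directions to the hubs that are defined without probes. This takes $O(\log r)$ queries. We record the limit of the smallest opening.

\paragraph{Junctions.}
Each triple of tips determines at most one pseudo-triangle. We consider it, as a tripod and as each possible T-junction, when processing its edge $d$ that faces the root.

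For a lit edge $e\ne d$, we use a closed subplan of cost $f(e)$. If $e$ is incident to a tip, we try attaining $\psi^*(e,v)$ at either endpoint $v$, while any condition at the other endpoint is required to be automatic. We also try paying for $e$. For a base other than $d$, we try each option, reading its demand as the bound $\theta^*$ on $\psi$. If $d$ is lit, we choose which endpoint may carry a bound.

There are $O(1)$ combinations. In a T-junction, the point $C$ is fixed, and we check the conditions directly. In a tripod, $C$ must lie in the three angles at the tips and satisfy~\eqref{eq:tip}. These are $O(1)$ half-plane constraints, and the largest bound for $d$ is attained at a vertex of their intersection. The junctions take $O(r^4)$ operations in total.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every computed value is realized by a subplan. Conversely, fix the plan of Theorem~\ref{thm:plan}, and suppose that its subplan in $P_d$ has cost $c$. We claim that if the subplan is closed, then $f(d)\le c$, and in case of equality $\psi^*(d,v)\le\psi(d,v)$ at both endpoints. If it is open with the bound $\theta$ at $v$, we claim that $h(d)\le c$, and in case of equality $\theta^*(d,v)\ge\theta$.

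We use induction. Consider the room or junction at $d$, and replace the subplan behind each of its other diagonals by a computed one. If the computed cost is the same, the angle or bound that matters is at least as good. If it is smaller, we can afford to pay for the diagonal if it is lit, after which its conditions hold. Since all openings are within $\delta$ of their limits, the layout of a room meets the resulting demands. So the algorithm considers a combination that is at least as good, which proves the claim. At the root we obtain a plan of cost at most $k$, and Lemma~\ref{lem:sound} turns it into a minimum star partition.

The values $\psi^*$ and $\theta^*$ are stored as directions and do not depend on $\delta$. Probes are defined without other probes, and auxiliary gates define no hubs. Hence all quantities have bounded degree in $\delta$, and each symbolic operation takes $O(1)$ arithmetic operations. Sorting the candidates for the binary searches takes $\Ot(r^6)$ operations. The final plan has $O(r)$ diagonals and sight lines, so the construction in Lemma~\ref{lem:sound} is also dominated by the bound of Theorem~\ref{thm:dp}.

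For the bit complexity, use homogeneous integer coordinates. Joining two points or intersecting two lines adds their bit lengths, up to a constant, and taking a limit selects coefficients. By Lemma~\ref{lem:normal} and the treatment of junctions, each stored direction results from $O(1)$ such steps. The inputs are nodes, edges of $P$, and at most two stored directions, each used once. These two belong to distinct walls of one room or junction, and hence to disjoint smaller subpolygons. The full expression therefore has size $O(r)$, and the direction has $O(rB)$ bits. All centers, legs and lines used in Lemma~\ref{lem:sound} arise from such directions in $O(1)$ further steps, since extensions only prolong existing sides or draw lines through a node and a center. Every Steiner point thus has $O(rB)$ bits.
\end{proof}

\end{document}
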